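\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Par}{\mathcal{X}}
\newcommand{\qin}{q_{\mathsf{in}}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\oca}{\textup{OCA}}
\newcommand{\soca}{\textup{OCA(\textsf{S})}}
\newcommand{\ocap}{\textup{OCA(\textsf{P})}}
\newcommand{\FF}{\flat\mathrm{LTL}^{\downarrow}}
\newcommand{\MC}[1]{#1\textup{-MC}\ensuremath{(\FF)}}
\newcommand{\Buchi}{\ocap\textup{-\textsc{B\"uchi}}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
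\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\R}{\mathbin{\mathsf{R}}}
\newcommand{\frz}[1]{{\downarrow_{#1}}}
\newcommand{\test}[2]{{#1}\,#2}
\newcommand{\ins}[1]{\mathit{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{#1}\\ \hline
\rule{0pt}{2.6ex}\textbf{Input:} & #2\\
\textbf{Question:} & #3\end{tabular}}\end{center}}

\title{The Complexity of Flat Freeze LTL: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollig, Quaas, and Sangnier proved that model checking one-counter automata against flat freeze LTL is $\NEXP$-complete, for unary as well as binary counter updates. We give a short, self-contained proof of their theorem. For the upper bound, we summarize an interval of counter values by the reachability relation between its two ends. The summary of an interval that contains no register value is a power of one element of a finite set. The pigeonhole principle therefore bounds the length of such intervals, and repeated squaring computes their summaries. This replaces alternating two-way automata and all auxiliary results on one-counter automata. For the lower bound, we give a direct reduction that uses one fixed automaton and one freeze quantifier.
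\end{abstract}

\maketitle

\section{Introduction}

A one-counter automaton (\oca) is a finite automaton that maintains a natural number, which it can update and test for zero. Plain LTL sees only the control states along a run. \emph{Freeze LTL}~\cite{DL09} also sees the counter: its freeze quantifier copies the current value into a register, against which later values can be tested. The price is that model checking becomes undecidable~\cite{DLS10}. In the \emph{flat} fragment, each freeze quantifier needs to be evaluated at only one position of a run.

Demri and Sangnier~\cite{DS10} used this restriction to treat registers as unknown constants. They reduced model checking to repeated reachability in \oca s with \emph{parameterized tests}. Lechner et al.~\cite{LMOPW18} solved that problem by means of Presburger arithmetic and obtained a $\mathsf{2NEXPTIME}$ bound for model checking. Bollig, Quaas, and Sangnier~\cite{BQS19} then proved $\NEXP$-completeness, for both unary and binary updates and with order comparisons in the logic. Their method was later adapted to parameter synthesis~\cite{PR22}. We know of no other proof of their theorem.

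The upper bound of~\cite{BQS19} passes through a chain of reductions that ends in alternating two-way automata. It takes a bound on the parameters from Vardi's translation of these automata~\cite{Var98}, a bound on the counter from a pumping theorem, and a verification procedure from Galil~\cite{Gal76}. The lower bound modifies a construction of G\"oller et al.~\cite{GHOW10} and applies two more reductions to it.

Our contribution is a simpler proof of the same theorem. Its main point is that one observation supplies both bounds and the verification procedure. Record, for an interval of counter values, which configurations at its two ends are connected inside the interval. With $n$ states there are at most $2^{4n^2}$ such \emph{summaries}, and the summaries of adjacent intervals can be multiplied in polynomial time. Between two parameter values the automaton behaves in the same way everywhere, so the summary is a power $e^m$. We can then make $m$ small by the pigeonhole principle and compute $e^m$ by repeated squaring. Infinite runs and binary updates need only a few lines each. For the lower bound, a polynomial-space machine operates the counter and reads an exponentially long certificate from one frozen value.

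The proof uses no earlier result on counter automata, two-way automata, or freeze LTL. It relies on three textbook facts: the translation of LTL into B\"uchi automata, Cook's propositional description of a Turing machine step, and Chebyshev's bound on the $i$-th prime.

Several of the ideas are inherited. Summaries are Shepherdson's tables for two-way automata~\cite{She59}, whose product was studied by Birget~\cite{Bir89}. The algorithmic part of Lemma~\ref{lem:power} is essentially Galil's result~\cite{Gal76}, which we reprove. Reading registers as parameters comes from~\cite{DS10}. Cutting runs at parameter values, and distinguishing repeating from diverging runs, both occur in~\cite{BQS19}. The lower bound combines the encoding of bits by prime divisors from~\cite{GHOW10}, the use of a register to hold that encoding from~\cite{BQS19}, and the description of space-bounded computations in LTL from~\cite{SC85}.

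\medskip\noindent\textbf{Outline.}
Section~\ref{sec:prel} fixes the automata, the logic, and the decision problems. Section~\ref{sec:np} places the B\"uchi problem for \oca s with parameterized tests in $\NP$. Section~\ref{sec:mc} derives the upper bound for model checking, proves the lower bound, and ends with the main theorem. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

\subsection{One-Counter Automata with Parameterized Tests}

Let $\mathbb{P}$ be a countably infinite set of propositions. A \emph{test} over a set $\Par$ of parameters is either $\test{=}{0}$ or $\test{\bowtie}{x}$, with $x\in\Par$ and ${\bowtie}\in\{<,=,>\}$. A \emph{guard} is a conjunction of tests and negated tests. The empty guard is written $\mathsf{true}$.

\begin{defi}
A \emph{one-counter automaton with parameterized tests} is a tuple $\A=(Q,\Par,\qin,\Delta,\mu)$, where
\begin{itemize}
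\item $Q$ is a finite set of states, with initial state $\qin$,
\item $\Par$ is a finite set of parameters,
\item $\Delta$ is a finite set of transitions $(q,g,z,q')$, with $q,q'\in Q$, a guard $g$ over $\Par$, and an update $z\in\Z$ written in binary, and
\item $\mu$ assigns a finite subset of $\mathbb{P}$ to each state.
\end{itemize}
\end{defi}

An \emph{instantiation} $\gamma:\Par\to\N$ determines a graph $G_\gamma$ on the set $Q\times\N$ of \emph{configurations}. A transition $(q,g,z,q')$ contributes the edge $(q,v)\to(q',v+z)$ whenever $v+z\ge0$ and $v$ satisfies $g$ with each $x$ read as $\gamma(x)$. A \emph{$\gamma$-run} is an infinite walk in $G_\gamma$ that starts in $(\qin,0)$. In any graph, a \emph{path} is a finite walk with \emph{at least one edge}; it may repeat vertices.

We work with three classes. The automaton $\A$ is
\begin{itemize}
\item an \ocap{} if all its updates lie in $\{-1,0,+1\}$;
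\item an \soca{} if $\Par=\emptyset$ and each transition either has guard $\mathsf{true}$, or has guard $\test{=}{0}$ and update $0$;
\item an \oca{} if it is both an \ocap{} and an \soca.
\end{itemize}
The last two classes are those of~\cite{BQS19}; for them we drop $\gamma$ and speak of runs. The first is slightly more liberal than in~\cite{BQS19}, since a transition may combine several tests with an update. The labeling $\mu$ plays no role in the following problem.

\problem{\Buchi}{An \ocap{} $\A$ and a set $F\subseteq Q$}{Is there, for some $\gamma$, a $\gamma$-run that visits $F$ infinitely often?}

\subsection{Freeze LTL and its Flat Fragment}

\begin{defi}
The formulas of \emph{freeze LTL} are generated by
\[
\varphi ::= p \mid \test{\bowtie}{r} \mid \neg\varphi \mid \varphi\vee\varphi \mid \varphi\wedge\varphi \mid \X\varphi \mid \varphi\U\varphi \mid \varphi\R\varphi \mid \frz{r}\varphi ,
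\]
where $p\in\mathbb{P}$, ${\bowtie}\in\{<,=,>\}$, and $r$ ranges over an infinite set of \emph{registers}.
\end{defi}

A formula is evaluated at a position $i$ of a \emph{data word} $w=(P_0,v_0)(P_1,v_1)\cdots\in(2^{\mathbb{P}}\times\N)^\omega$, under an assignment $\nu$ of natural numbers to the registers. The Boolean connectives are standard, and at position $i$:
\begin{itemize}
\item $p$ holds if $p\in P_i$, and $\test{\bowtie}{r}$ holds if $v_i\bowtie\nu(r)$;
\item $\X\alpha$ holds if $\alpha$ holds at $i+1$;
\item $\alpha\U\beta$ holds if $\beta$ holds at some $j\ge i$ and $\alpha$ holds at $i,\dots,j-1$;
\item $\beta\R\alpha$ holds if $\alpha$ holds at all $j\ge i$, or if $\beta$ holds at some $j\ge i$ and $\alpha$ holds at $i,\dots,j$;
\item $\frz{r}\alpha$ holds if $\alpha$ holds at $i$ under $\nu[r\mapsto v_i]$.
\end{itemize}
We write $w,i\models_\nu\varphi$ for this relation and use the usual abbreviations $\to$, $\F$, and $\G$. In a \emph{sentence}, every test $\test{\bowtie}{r}$ lies below some $\frz{r}$. Then $\nu$ is irrelevant, and $w\models\varphi$ means that $\varphi$ holds at position $0$. A run $(q_0,v_0)(q_1,v_1)\cdots$ satisfies $\varphi$ if its data word $(\mu(q_0),v_0)(\mu(q_1),v_1)\cdots$ does.

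\begin{defi}
A formula is \emph{flat} if each occurrence in it of a subformula $\alpha\U\beta$ or $\beta\R\alpha$ meets the following condition. If the occurrence lies below an even number of negations, then $\alpha$ contains no freeze quantifier. If the number is odd, then $\beta$ contains none. The set of flat formulas is denoted by $\FF$.
\end{defi}

\begin{exa}
The flat sentence $\F\,\frz{r}\X\G(\test{>}{r})$ says that some counter value is exceeded at all later positions. It holds exactly when $\F\bigl((\test{=}{r})\wedge\X\G(\test{>}{r})\bigr)$ holds for some value of $r$.
\end{exa}

For $\mathcal{C}\in\{\oca,\soca\}$, the model-checking problem is the following.

\problem{\MC{$\mathcal{C}$}}{$\A\in\mathcal{C}$ and a sentence $\varphi\in\FF$}{Does some run of $\A$ satisfy $\varphi$?}

We will show that both versions are $\NEXP$-complete (Theorem~\ref{thm:main}). Table~\ref{tab:steps} compares the steps of the two proofs.

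\begin{table}[ht]
\small
\begin{tabular}{lll}
\toprule
Step & In~\cite{BQS19} & Here\\
\midrule
Infinite runs & reduction to reachability & lassos (Lemma~\ref{lem:lasso})\\
Parameter bound & alternating two-way automata, \cite{Var98} & pigeonhole (Lemma~\ref{lem:short})\\
Counter bound & pumping theorem for \oca s & the same lemma\\
Verification & cited from~\cite{Gal76} & squaring (Lemma~\ref{lem:power})\\
Registers & cited from~\cite{DS10} & prenex form (Lemma~\ref{lem:prenex})\\
Binary updates & binary counters written in LTL & unit steps (Lemma~\ref{lem:product})\\
Hardness & \cite{GHOW10} and two reductions & direct (Lemmas~\ref{lem:machine}, \ref{lem:hard})\\
\bottomrule
\end{tabular}
\medskip
\caption{The earlier proof and the present one}\label{tab:steps}
\end{table}

\section{\texorpdfstring{\ocap-B\"uchi}{OCA(P)-Buchi} is in NP}\label{sec:np}

Throughout this section, we fix an \ocap{} $\A=(Q,\Par,\qin,\Delta,\mu)$ and a set $F\subseteq Q$, and we let $n=|Q|$. We first describe a successful run by a few numbers. We then show that these numbers can be chosen small and checked quickly.

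The \emph{critical values} of an instantiation $\gamma$ are $0$ and the numbers $\gamma(x)$ for $x\in\Par$. In an interval without critical values, all numbers satisfy the same guards. We call $Q\times\{v\}$ \emph{level} $v$, and we write $G_\gamma[a,b]$ for the subgraph of $G_\gamma$ induced by the levels $a,\dots,b$.

\subsection{From Infinite Runs to Lassos}

\begin{defi}
A \emph{candidate} is a tuple $(\gamma,f,\ell,u,u',h)$, where $\gamma$ is an instantiation, $f\in F$, and $\ell\le u\le u'<h$ are natural numbers with $h$ above all critical values. It is a \emph{lasso} if
\begin{enumerate}
\item[(L1)] $G_\gamma[0,h]$ has a path from $(\qin,0)$ to $(f,u)$,
\item[(L2)] $G_\gamma[\ell,h]$ has a path from $(f,u)$ to $(f,u')$, and
\item[(L3)] $u=u'$, or $\ell$ is above all critical values.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:lasso}
$(\A,F)$ is a positive instance of \Buchi{} if and only if there is a lasso.
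\end{lem}

\begin{proof}
Given a lasso, follow the path in (L1) and then repeat the path in (L2) forever, raising each copy by $u'-u$ relative to the previous one. If $u<u'$, the raised copies are paths of $G_\gamma$ because, by (L3), all values from $\ell$ on satisfy the same guards.

Conversely, let a $\gamma$-run visit $f\in F$ infinitely often. If some configuration occurs infinitely often, then the run contains a closed path through a configuration $(f,u)$. We take $u'=u$ and $\ell=0$. Otherwise, the counter tends to infinity. We take $\ell$ above all critical values, a visit $(f,u)$ from which the counter never drops below $\ell$, and a later visit $(f,u')$ with $u'>u$. In both cases, any large enough $h$ completes a lasso.
\end{proof}

\subsection{Summaries of Intervals}

Let $\Sigma$ be the set of directed graphs on $Q\times\{0,1\}$, with loops allowed, and let $N=|\Sigma|=2^{4n^2}$.

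\begin{defi}
Let $a<b$. The \emph{summary} $\sigma_\gamma(a,b)\in\Sigma$ is obtained as follows. Take the configurations on levels $a$ and $b$, draw an edge from one to another whenever $G_\gamma[a,b]$ has a path from the first to the second, and rename the two levels to $0$ and $1$.
\end{defi}

For $e_1,\dots,e_k\in\Sigma$, the \emph{stack} $\langle e_1,\dots,e_k\rangle$ is the graph on $Q\times\{0,\dots,k\}$ formed by the union of the $e_i$, where $e_i$ is placed on levels $i-1$ and $i$. The \emph{product} $e\cdot e'\in\Sigma$ is the transitive closure of $\langle e,e'\rangle$, restricted to levels $0$ and $2$, with level $2$ renamed to $1$. It can be computed in time polynomial in $n$. We set $e^1=e$ and $e^{j+1}=e^j\cdot e$.

\begin{lem}\label{lem:glue}
Let $d_0<\dots<d_k$ with $k\ge1$, and let $e_i=\sigma_\gamma(d_{i-1},d_i)$. Then $G_\gamma[d_0,d_k]$ has a path from $(q,d_i)$ to $(q',d_j)$ if and only if $\langle e_1,\dots,e_k\rangle$ has a path from $(q,i)$ to $(q',j)$. In particular, $\sigma_\gamma(a,c)=\sigma_\gamma(a,b)\cdot\sigma_\gamma(b,c)$ for $a<b<c$.
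\end{lem}

\begin{proof}
Each edge of the stack stands for a path of $G_\gamma[d_0,d_k]$, which gives one direction. For the other, cut the given path at each visit to one of the levels $d_0,\dots,d_k$. As the counter changes by at most one per step, it cannot skip a level. So each piece lies in some $G_\gamma[d_{t-1},d_t]$ and is recorded by an edge of $e_t$.
\end{proof}

\begin{lem}\label{lem:power}
Let $m=b-a\ge1$ and $e=\sigma_\gamma(a,a+1)$. Suppose that $m=1$ or that $[a,b]$ contains no critical value. Then:
\begin{enumerate}
\item $\sigma_\gamma(a,b)=e^m$;
\item $e^m$ can be computed from $e$ and $m$ in time polynomial in $n$ and $\log m$;
\item if $m>N$, then $e^m=e^j$ for some $j$ with $1\le j<m$.
\end{enumerate}
\end{lem}

\begin{proof}
The graphs $G_\gamma[c,c+1]$ with $a\le c<b$ are translates of one another, so they all have summary $e$. By Lemma~\ref{lem:glue} and induction on $j\ge1$, every subinterval $[c,c+j]$ of $[a,b]$ has summary $e^j$. This proves (1). With Lemma~\ref{lem:glue} it also gives $e^{2j}=e^j\cdot e^j$ for $2j\le m$, so (2) follows by repeated squaring. If $m>N$, then $e^i=e^{i'}$ for some $1\le i<i'\le m$. Multiplying both sides $m-i'$ times by $e$ gives $e^{m-(i'-i)}=e^m$, which is (3).
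\end{proof}

\subsection{Guessing and Checking a Lasso}

The \emph{marks} of a candidate are $\ell,u,u',h$ and all natural numbers at distance at most $1$ from a critical value. List them as $0=d_0<\dots<d_k=h$, and note that $k\le3|\Par|+5$. We call the intervals $[d_{i-1},d_i]$ the \emph{gaps}. We need two observations.
\begin{enumerate}
\item[(A)] Lemma~\ref{lem:power} applies to every gap. Indeed, a critical value in a gap of length at least $2$ would produce a mark strictly inside that gap.
\item[(B)] By Lemma~\ref{lem:glue}, (L1) and (L2) are reachability questions in stacks of summaries of gaps: all gaps for (L1), and the gaps within $[\ell,h]$ for (L2).
\end{enumerate}

\begin{lem}\label{lem:short}
If there is a lasso, then there is one with $h\le(3|\Par|+5)\,N$.
\end{lem}

\begin{proof}
Choose a lasso with $h$ minimal. It suffices to show that no gap is longer than $N$. Suppose that $[a,b]$ is such a gap, and let $e=\sigma_\gamma(a,a+1)$. By (A), the gap contains no critical value, and its summary is $e^{b-a}=e^j$ for some $1\le j<b-a$. We shrink the gap to length $j$ by setting
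\[
\bar v=v\quad\text{for } v\le a,\qquad\qquad \bar v=v-(b-a-j)\quad\text{for } v\ge b .
\]
This map is strictly increasing, fixes $0$, and is defined on all marks. Apply it to $\ell,u,u',h$ and to the values of $\gamma$, and call the new instantiation $\bar\gamma$. The result is a candidate that satisfies (L3) and has $\bar h<h$. Moreover, $\bar v$ satisfies the same guards under $\bar\gamma$ as $v$ does under $\gamma$.

Each gap other than $[a,b]$ is merely translated, so it keeps its summary. The image $[a,a+j]$ of $[a,b]$ contains no critical value of $\bar\gamma$, and its numbers satisfy the guards that $a$ satisfied under $\gamma$. So its summary is $e^j$ by Lemma~\ref{lem:power}(1), which is again unchanged. Hence Lemma~\ref{lem:glue}, applied to the levels $\bar d_i$, yields the same stacks as in (B), and (L1) and (L2) still hold. This contradicts the minimality of $h$.
\end{proof}

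\begin{thm}\label{thm:np}
\Buchi{} is in $\NP$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:lasso} and~\ref{lem:short}, it suffices to guess a candidate with $h\le(3|\Par|+5)\,2^{4n^2}$ and to check that it is a lasso. Written in binary, the candidate has polynomial size, and (L3) is immediate to check. For each gap $[a,b]$, compute $\sigma_\gamma(a,a+1)$ as the transitive closure of a graph with $2n$ vertices. Then compute $\sigma_\gamma(a,b)$ by (A) and Lemma~\ref{lem:power}. Finally, decide (L1) and (L2) by (B), searching two graphs with at most $(k+1)n$ vertices each.
\end{proof}

\section{From \texorpdfstring{\ocap-B\"uchi}{OCA(P)-Buchi} to \texorpdfstring{\soca}{OCA(S)}-Model-Checking}\label{sec:mc}

Every \oca{} is an \soca. We therefore prove the upper bound for \soca{} and the lower bound for \oca.

\subsection{Upper Bounds}

We first remove the freeze quantifiers by passing to a prenex form.

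\begin{lem}\label{lem:prenex}
From a flat sentence $\varphi$, one can compute in polynomial time a formula $\psi$ without freeze quantifiers such that, for every data word $w$, we have $w\models\varphi$ if and only if $w,0\models_\nu\psi$ for some $\nu$.
\end{lem}

\begin{proof}
Push all negations down to the atoms, using that $\U$ and $\R$ are dual and that $\neg$ commutes with $\X$ and $\frz{r}$. By flatness, no freeze quantifier now occurs in the left argument of a $\U$ or in the right argument of an $\R$. Rename registers so that each is bound only once.

Let $\exists r\,\alpha$ mean that $\alpha$ holds at the current position for some value of $r$. Replace every $\frz{r}\alpha$ by the equivalent formula $\exists r\,((\test{=}{r})\wedge\alpha)$. If $r$ does not occur in $\beta$, then $\exists r$ can be moved to the front of each of
\[
\beta\wedge(\exists r\,\alpha),\qquad \beta\vee(\exists r\,\alpha),\qquad \X(\exists r\,\alpha),\qquad \beta\U(\exists r\,\alpha),\qquad (\exists r\,\alpha)\R\beta ,
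\]
and symmetrically for $\wedge$ and $\vee$. Indeed, each of these formulas needs $\exists r\,\alpha$ at one position at most, so one value of $r$ suffices. These rules cover every place where a quantifier can occur. They turn $\varphi$ into an equivalent sentence $\exists r_1\cdots\exists r_t\,\psi$ with $\psi$ as required.
\end{proof}

Next, we form a product with a B\"uchi automaton. We use the standard translation~\cite{VW94}: for an LTL formula $\psi$ with set of atoms $\mathit{At}$, one can construct in time $2^{O(|\psi|)}$ a nondeterministic B\"uchi automaton over $2^{\mathit{At}}$ that accepts exactly the models of $\psi$. The product is exponential in any case, so we can also afford to split binary updates into unit steps.

\begin{lem}\label{lem:product}
\MC{\soca} reduces in exponential time to \Buchi.
\end{lem}

\begin{proof}
Let $\A=(Q,\emptyset,\qin,\Delta,\mu)$ and $\varphi$ be the input, and take $\psi$ from Lemma~\ref{lem:prenex}. View $\psi$ as an LTL formula whose set $\mathit{At}$ of atoms consists of its propositions and register tests. Let $\B$ be its B\"uchi automaton, with states $S$, initial state $s_{\mathsf{in}}$, and accepting states $S_f$. For a letter $T\subseteq\mathit{At}$, let $g_T$ be the conjunction of the register tests in $T$ and the negations of those in $\mathit{At}\setminus T$.

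We build an \ocap{} $\A'$ whose parameters are the registers of $\psi$. Its state set is $Q\times S\times\{-W,\dots,W\}$, where $W$ is the largest absolute value of an update in $\A$. The last component holds the part of an update that is still to be done. The initial state is $(\qin,s_{\mathsf{in}},0)$, and $F=Q\times S_f\times\{0\}$. There are two kinds of transitions:
\begin{itemize}
\item $\bigl((q,s,0),\ g\wedge g_T,\ 0,\ (q',s',z)\bigr)$, whenever $(q,g,z,q')\in\Delta$ and $\B$ has a transition from $s$ to $s'$ on a letter $T$ with $T\cap\mathbb{P}=\mu(q)\cap\mathit{At}$;
\item $\bigl((q,s,z),\ \mathsf{true},\ \sgn z,\ (q,s,z-\sgn z)\bigr)$, whenever $z\ne0$.
\end{itemize}
This construction takes exponential time.

Fix $\gamma$. A $\gamma$-run of $\A'$ splits into blocks, each made of one transition of the first kind and $|z|$ of the second. The counter is monotone within a block, so it stays non-negative if it ends non-negative. Hence a block can lead from $((q,s,0),v)$ to $((q',s',0),v')$ exactly when $\A$ has the edge $(q,v)\to(q',v')$ and $\B$ can move from $s$ to $s'$ on the set of atoms true at $(\mu(q),v)$ under $\gamma$. Thus some $\gamma$-run of $\A'$ visits $F$ infinitely often if and only if some run of $\A$ satisfies $\psi$ with the registers set to $\gamma$. Lemma~\ref{lem:prenex} completes the proof.
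\end{proof}

Running the algorithm of Theorem~\ref{thm:np} on $(\A',F)$ gives the upper bound.

\begin{cor}\label{cor:upper}
\MC{\soca} is in $\NEXP$.
\end{cor}

\subsection{Lower Bounds}

Let $I=\{\ins{skip},\ins{inc},\ins{dec},\ins{zero},\ins{top}\}$ be a set of \emph{instructions} for a counter that starts at $0$. The instructions $\ins{inc}$ and $\ins{dec}$ add and subtract one, and the others leave the counter unchanged. A sequence of instructions is \emph{feasible} if the counter never becomes negative, every $\ins{zero}$ occurs at value $0$, and all occurrences of $\ins{top}$ are at one and the same value.

We first show that such a counter gives a polynomial-space machine access to an exponentially long certificate.

\begin{lem}\label{lem:machine}
For every $L\in\NEXP$, there is a nondeterministic polynomial-space Turing machine $M$, emitting one instruction per step, with the following property: $x\in L$ if and only if $M$ has an accepting computation on $x$ that emits a feasible sequence.
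\end{lem}

\begin{proof}
Fix a nondeterministic exponential-time machine for $L$. Its accepting computations on $x$ can be written as tables of a fixed exponential size, with one configuration per row. We encode such a table as a bit string $y_1\cdots y_K$, where $\log K$ is polynomial in $|x|$. A deterministic verifier that may query single bits can decide in polynomial space whether a string $y$ is such a table. It checks the first and last rows and compares consecutive rows cell by cell, storing only a constant number of addresses.

The machine $M$ simulates this verifier and emits $\ins{skip}$ unless stated otherwise. To answer a query for $y_i$, it computes the $i$-th prime $\pi_i$ by trial division. It then emits
\[
\ins{dec}^{\,s}\ \ins{zero}\ \ins{inc}^{\,t}\ \ins{top},
\]
possibly with $\ins{skip}$ in between, and ends each of the two loops nondeterministically. It does not store $s$ or $t$, but only $t\bmod\pi_i$, and it answers $1$ exactly when $\pi_i$ divides $t$. Chebyshev's bound $\pi_i=O(i\log i)$~\cite[Theorem~9]{HW79} shows that polynomial space suffices.

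If an accepting computation emits a feasible sequence, then $t$ is the same in all queries. So all answers come from one string $y$, namely the one with $y_i=1$ exactly when $\pi_i$ divides $t$. The verifier accepts this string, and hence $x\in L$. Conversely, let $x\in L$ have the accepting table $y$. In every query, let $M$ choose the current counter value as $s$, and $t=\prod_{i:\,y_i=1}\pi_i$. Then all answers agree with $y$, the machine accepts, and the emitted sequence is feasible.
\end{proof}

We now define an \oca{} $\A_0$ that does not depend on $L$ or $x$. Its seven states are the five instructions and two bits $\mathbf{0},\mathbf{1}$. Each state is labeled with its own name, and the initial state is $\ins{skip}$. There is one transition from every state to every state. Transitions into $\ins{inc}$ add one, those into $\ins{dec}$ subtract one, those into $\ins{zero}$ test for zero, and all others do nothing.

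\begin{lem}\label{lem:hard}
It is $\NEXP$-hard to decide whether some run of $\A_0$ satisfies a given flat sentence.
\end{lem}

\begin{proof}
Let $L\in\NEXP$, take $M$ from Lemma~\ref{lem:machine}, and let $x$ be an input. We let $M$, once it has accepted, stay in its configuration forever and emit $\ins{skip}$. Encode the configurations of $M$ on $x$, cell by cell, as bit strings of a fixed polynomial length $m$. As in Cook's theorem~\cite{Coo71}, we can write down in polynomial time propositional formulas with the following meanings:
\begin{itemize}
\item $\mathit{Init}(c)$ says that $c$ encodes the initial configuration;
\item if $c$ encodes a configuration, $\mathit{Acc}(c)$ says that it is accepting;
\item if $c$ encodes a configuration, $\mathit{Step}_a(c,c')$ says that $c'$ encodes a successor reached by emitting $a\in I$.
\end{itemize}
For the last formula, take a disjunction over the head position and the transition used.

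Write $I$ also for the disjunction of the five instructions. Substitute $c=(\X^1\mathbf{1},\dots,\X^m\mathbf{1})$ and $c'=(\X^{m+2}\mathbf{1},\dots,\X^{2m+1}\mathbf{1})$, and consider the LTL formula
\begin{align*}
\varphi_x={}&\mathit{Init}(c)\ \wedge\ \F\bigl(I\wedge\mathit{Acc}(c)\bigr)\\
&\wedge\ \G\Bigl(I\to\Bigl(\,\bigwedge_{j=1}^{m}\X^j\neg I\ \wedge\ \bigvee_{a\in I}\bigl(\X^{m+1}a\wedge\mathit{Step}_a(c,c')\bigr)\Bigr)\Bigr).
\end{align*}
A sequence of states that starts with $\ins{skip}$ satisfies $\varphi_x$ exactly when it has the form
\[
\ins{skip}\ c_0\ a_1\ c_1\ a_2\ c_2\cdots,
\]
where $c_0,c_1,\dots$ encodes an accepting computation of $M$ on $x$ that emits $a_1a_2\cdots$.

Such a sequence is the state sequence of a run of $\A_0$ exactly when $a_1a_2\cdots$ meets the first two conditions of feasibility. The third condition is expressed by the flat sentence
\[
\varphi_{\ins{top}}=(\neg\ins{top})\ \U\ \frz{r}\G\bigl(\ins{top}\to(\test{=}{r})\bigr).
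\]
Indeed, this sentence freezes a value no later than the first $\ins{top}$ and demands that value at every $\ins{top}$. Conversely, if all occurrences of $\ins{top}$ carry the same value, we can freeze at the first of them, or at position $0$ if there is none.

By Lemma~\ref{lem:machine}, $x\in L$ if and only if some run of $\A_0$ satisfies $\varphi_x\wedge\varphi_{\ins{top}}$. This sentence is flat and can be computed from $x$ in polynomial time.
\end{proof}

Corollary~\ref{cor:upper} and Lemma~\ref{lem:hard} together give the theorem of Bollig, Quaas, and Sangnier.

\begin{thm}\label{thm:main}
Both \MC{\oca} and \MC{\soca} are $\NEXP$-complete. Hardness already holds for a fixed \oca{} with seven states and for sentences with one freeze quantifier and one register test, which is an equality.
\end{thm}

\section{Conclusion}\label{sec:concl}

We have reproved the $\NEXP$-completeness of model checking flat freeze LTL on one-counter automata by elementary means. The upper bound rests on the product of interval summaries, which both shortens a witness and verifies it. The lower bound shows that the hardness can be placed entirely in the formula. A summary records only the existence of paths, which is all that existential model checking requires. It would be interesting to know whether a richer summary gives an equally short treatment of parameter synthesis~\cite{PR22}, where all runs must satisfy the specification.

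\end{document}
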